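\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\DeclareMathOperator*{\Res}{Res}

\title[Li coefficients as norms]{Li coefficients as norms:\\ a proof by a single residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki proved that the Riemann hypothesis is equivalent to a family of identities
expressing the Li coefficients through the $L^2$-norms of explicit functions.
We give a short proof in which each norm is computed by one contour integral
enclosing one pole.
It uses neither Weil's explicit formula nor the theory of model spaces
and de Branges spaces.
\end{abstract}

\maketitle

\section{Introduction and the result}

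The Li coefficients are the real numbers
\begin{equation} \label{eq_li}
\lambda_n := \sum_{\rho} \left[1-\left(1-\frac{1}{\rho}\right)^n\right],
\qquad n=1,2,\dots.
\end{equation}
Here and below, $\sum_\rho$ denotes the limit as $T\to\infty$ of the sum over the
nontrivial zeros of $\zeta(s)$ with $|\Im(\rho)|\leq T$,
repeated according to multiplicity.
X.-J. Li \cite[Theorem 1]{Li97} discovered that the Riemann hypothesis
amounts to the inequalities $\lambda_n \geq 0$ for all $n$,
and E. Bombieri and J. C. Lagarias \cite{BoLa99} recognized these inequalities
as instances of Weil positivity.
M. Suzuki \cite{Su23} then found functions whose norms account for them.
\medskip

To describe these functions, let
\[
\xi(s) := \frac{1}{2}s(s-1)\pi^{-s/2}\Gamma\left(\frac{s}{2}\right)\zeta(s),
\]
and let the real numbers $\eta_k$ be given by
\begin{equation} \label{eq_eta}
-\frac{\zeta'}{\zeta}(s+1) = \frac{1}{s}+\sum_{k=0}^{\infty}\eta_k s^k
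\end{equation}
near $s=0$. For $n \geq 1$, put
\begin{equation} \label{eq_H}
\begin{aligned}
H_n(s)
& := \frac{\xi(s)}{\xi(s)+\xi'(s)} \Biggl\{ \frac{1}{s-1}
+ \left[1-\left(1-\frac{1}{s}\right)^n\right]
\left(\frac{\xi'}{\xi}(s)-\frac{1}{s-1}-\frac{\xi'}{\xi}(0)-1\right) \\
& \qquad - \sum_{j=2}^{n}\binom{n}{j}\frac{(-1)^{j-1}}{s^j}
\sum_{k=1}^{j-1}\Bigl[(-1)^k\eta_k+(1-2^{-k-1})\zeta(k+1)\Bigr]s^k \Biggr\},
\end{aligned}
\end{equation}
an empty sum being zero, and put $G_n(z):=H_n(1/2-iz)$.

\begin{theorem}[{Suzuki \cite[Theorem 1.1]{Su23}}] \label{thm_1}
The Riemann hypothesis is true if and only if
\begin{equation} \label{eq_main}
\lambda_n=\frac{1}{2\pi}\Vert G_n\Vert_{L^2(\R)}^2
\end{equation}
for every positive integer $n$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem.
In view of Li's criterion, its substance is that the Riemann hypothesis
implies \eqref{eq_main}.\footnote{According to a footnote in
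\cite[Section 1]{Su26a}, L. Alp\"oge announced a proof of the Riemann hypothesis
in November 2026. We make no use of it. The implication just mentioned is still
needed in order to pass from the Riemann hypothesis to \eqref{eq_main}.}
\medskip

The proof in \cite{Su23}, which is the only earlier one known to us, has two stages.
First, $H_n$ is expanded in a series over the zeros,
by applying Weil's explicit formula to truncated test functions
and passing to the limit.
Second, the terms of this series are identified with multiples of the vectors of
an orthonormal basis of a model space.
This stage rests on Lagarias's de Branges space attached to $\xi+\xi'$ \cite{La06},
on de Branges's basis theorem \cite[Theorem 22]{dB68},
and on an isometry going back to Clark \cite{Cl72}.
The same Hilbert spaces are used in the related papers \cite{Su23b,Su26b}.

Neither stage is needed here.
The expression in braces in \eqref{eq_H} turns out to be
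$[1-(1-1/s)^n](\xi'/\xi)(s)$ with its principal part at $s=0$ removed.
This allows us to write $|H_n|^2$ on the critical line
as the real part of an explicit meromorphic function $\Phi_n$.
Under the Riemann hypothesis, the only pole of $\Phi_n$ in $\Re(s)\geq 1/2$ is $s=1$,
where the residue is $-\lambda_n$, and \eqref{eq_main} follows from the residue theorem.
Multiple zeros need no separate treatment,
and no growth estimate for $\xi'/\xi$ is required.
\medskip

Several ingredients are borrowed.
Lemma \ref{lem_1} restates Li's description of $\lambda_n$
by derivatives at $s=1$ \cite{Li97} (see also Keiper \cite{Ke92}).
Identity \eqref{eq_aa} is the one that links $\lambda_n$
to Weil positivity in \cite{BoLa99}.
The positivity of $\Re(\xi'/\xi)$ under the Riemann hypothesis is well known
(Hinkkanen \cite{Hi97}, Lagarias \cite{La99}).
What we add is the reading of \eqref{eq_H} in Proposition \ref{prop_1}
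and the function $\Phi_n$ of Proposition \ref{prop_2}.
\medskip

Section \ref{section_2} contains these two propositions,
and Section \ref{section_3} deduces both directions of Theorem \ref{thm_1}.
No result of \cite{Su23} is used.
Section \ref{section_4}, which is not part of the proof,
compares the two approaches.

\section{Preliminaries} \label{section_2}

\subsection{Notation and classical facts}

We write
\[
L(s):=\frac{\xi'}{\xi}(s), \qquad
a_n(s):=1-\left(1-\frac{1}{s}\right)^n
=\sum_{j=1}^{n}\binom{n}{j}\frac{(-1)^{j-1}}{s^j},
\]
and $f^*(s):=f(1-s)$ for a meromorphic function $f$ on $\C$.
If $f$ is real on the real axis, then $f^*(s)=\overline{f(s)}$ for $\Re(s)=1/2$.
Since $a_n^*(s)=1-(1-1/s)^{-n}$, we have $(1-a_n)(1-a_n^*)=1$, that is,
\begin{equation} \label{eq_aa}
a_na_n^*=a_n+a_n^*.
\end{equation}

We take the following facts from \cite[Chapters 8, 12 and 13]{Da00}.
The function $\xi$ is entire, is real on the real axis, and satisfies $\xi^*=\xi$.
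Its zeros are the nontrivial zeros $\rho$ of $\zeta$, and $0<\Re(\rho)<1$.
Its Hadamard product gives
\begin{equation} \label{eq_had}
L(s)=\sum_\rho\frac{1}{s-\rho},
\end{equation}
locally uniformly away from the zeros.
The functional equation gives $L^*=-L$,
so $L$ is purely imaginary on the critical line, apart from its poles.

\begin{lemma} \label{lem_1}
For $n\geq 1$, we have $\Res_{s=1}a_n^*(s)L(s)=-\lambda_n$.
\end{lemma}
\begin{proof}
The rational function $a_n^*(s)/(s-\rho)$ is $O(|s|^{-2})$ at infinity,
so its residues at $1$ and at $\rho$ add up to zero.
Its residue at $1$ is therefore $-a_n(1-\rho)$.
We may sum over $\rho$, since \eqref{eq_had} converges uniformly near $s=1$.
The result is $-\lambda_n$, because $\rho\mapsto1-\rho$ permutes the zeros
with $|\Im(\rho)|\leq T$.
\end{proof}

\subsection{Two propositions valid without the Riemann hypothesis}

Let $B_n(s)$ be the expression in braces in \eqref{eq_H},
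and put $R_n:=a_nL-B_n$. Thus
\begin{equation} \label{eq_B}
(1+L)H_n=B_n=a_nL-R_n,
\end{equation}
and consequently
\begin{equation} \label{eq_H2}
H_n=a_n-\frac{a_n+R_n}{1+L}.
\end{equation}
All these functions are meromorphic on $\C$ and real on the real axis.

\begin{proposition} \label{prop_1}
The function $B_n$ is holomorphic at $s=0$,
and $R_n$ is a polynomial in $1/s$ without constant term.
\end{proposition}
\begin{proof}
Write $L(s)-1/(s-1)=\sum_{k\geq0}c_ks^k$ near $s=0$, so that $c_0=L(0)+1$.
By $L(s)=-L(1-s)$, expansion \eqref{eq_eta},
and the partial fraction series of $\Gamma'/\Gamma$,
\[
\begin{aligned}
L(s)-\frac{1}{s-1}
&=\frac{\log\pi}{2}+\left(\frac{1}{s}-\frac{\zeta'}{\zeta}(1-s)\right)
-\frac{1}{2}\frac{\Gamma'}{\Gamma}\left(\frac{1-s}{2}\right)\\
&=c_0+\sum_{k=1}^{\infty}\eta_k(-s)^k
+\sum_{m=0}^{\infty}\left(\frac{1}{2m+1-s}-\frac{1}{2m+1}\right).
\end{aligned}
\]
Hence $c_k=(-1)^k\eta_k+(1-2^{-k-1})\zeta(k+1)$ for $k\geq1$.
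These are the numbers in the second line of \eqref{eq_H}, and so
\[
B_n(s)=\frac{1}{s-1}+\sum_{j=1}^{n}\binom{n}{j}\frac{(-1)^{j-1}}{s^j}
\left(L(s)-\frac{1}{s-1}-\sum_{k=0}^{j-1}c_ks^k\right).
\]
The last factor is $O(|s|^j)$ as $s\to0$, which proves the first assertion.
Subtracting this formula from $a_nL$ gives the second:
\[
R_n(s)=-\frac{(s-1)^{n-1}}{s^n}
+\sum_{j=1}^{n}\binom{n}{j}(-1)^{j-1}\sum_{k=0}^{j-1}\frac{c_k}{s^{j-k}}.
\qedhere
\]
\end{proof}

Under the Riemann hypothesis we would like to integrate $H_nB_n^*$ along the critical
line, where its real part is $|H_n|^2$, but it has poles there in general.
They can be cancelled by a term that is purely imaginary on the line.
This leads to the definition
\begin{equation} \label{eq_Phi}
\Phi_n:=H_nB_n^*+a_na_n^*L.
\end{equation}

\begin{proposition} \label{prop_2}
For $n \geq 1$, the following statements hold.
\begin{enumerate}
\item $\Re\,\Phi_n(s)=|H_n(s)|^2$ if $\Re(s)=1/2$ and $\xi(s)\neq0$.
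\item $\Res_{s=1}\Phi_n(s)=-\lambda_n$.
\item $\Phi_n=a_n^*(H_n+R_n)-R_n^*H_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) At such a point, $L$ is purely imaginary, $a_n^*=\overline{a_n}$,
and $B_n^*=\overline{B_n}=(1-L)\overline{H_n}$ by \eqref{eq_B}.
Hence $\Phi_n=(1-L)|H_n|^2+|a_n|^2L$, whose real part is $|H_n|^2$.

(2) By \eqref{eq_aa}, we have $\Phi_n=H_nB_n^*+a_nL+a_n^*L$.
The functions $a_n$ and $L$ are holomorphic at $s=1$,
and so are $B_n^*$ and $R_n$ by Proposition \ref{prop_1}.
The same holds for $H_n$ by \eqref{eq_H2}, since $\Re\,L(1)>0$ by \eqref{eq_had}.
Only $a_n^*L$ contributes to the residue, and Lemma \ref{lem_1} applies.

(3) From \eqref{eq_B} and $L^*=-L$, we get
$B_n^*=-a_n^*L-R_n^*$ and $L(a_n-H_n)=H_n+R_n$. Therefore
\[
\Phi_n=a_n^*\,L\,(a_n-H_n)-R_n^*H_n=a_n^*(H_n+R_n)-R_n^*H_n. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm_1}} \label{section_3}

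\subsection{The Riemann hypothesis implies \eqref{eq_main}} \label{section_3_1}

Assume the Riemann hypothesis, fix $n$,
and let $D$ be the closed half-plane $\Re(s)\geq1/2$.
If $s\in D$ is not a zero of $\xi$, then \eqref{eq_had} gives
\[
\Re\,L(s)=\sum_\rho\frac{\Re(s)-1/2}{|s-\rho|^2}\geq0,
\]
and hence $|1+L(s)|\geq1$.
The meromorphic function $1/(1+L)$ thus has no pole in $D$, boundary included,
and its modulus is at most $1$ there.
Both $a_n$ and $R_n$ are polynomials in $1/s$ without constant term.
By \eqref{eq_H2}, $H_n$ has no pole in $D$, and
\begin{equation} \label{eq_bound}
|H_n(s)|\leq 2|a_n(s)|+|R_n(s)|\ll_n|s|^{-1} \qquad (s\in D).
\end{equation}
Likewise, $a_n^*$ and $R_n^*$ are polynomials in $1/(1-s)$ without constant term.
Proposition \ref{prop_2}\,(3) now shows that $\Phi_n$ has no pole in $D$
other than $s=1$, and that $\Phi_n(s)\ll_n|s|^{-2}$ as $|s|\to\infty$ in $D$.

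Integrate $\Phi_n$ clockwise around the half-disc $\{s\in D:|s-1/2|\leq T\}$,
and let $T\to\infty$.
The arc contributes $O_n(1/T)$, so Proposition \ref{prop_2}\,(2) gives
\[
\frac{1}{2\pi}\int_{-\infty}^{\infty}\Phi_n\left(\frac{1}{2}+it\right)dt
=-\Res_{s=1}\Phi_n(s)=\lambda_n .
\]
By Proposition \ref{prop_2}\,(1), the real part of the integrand is $|G_n(-t)|^2$
outside a discrete set. Taking real parts yields \eqref{eq_main}.

\subsection{The converse}

If \eqref{eq_main} holds for all $n$, then $\lambda_n\geq0$ for all $n$,
and Li's criterion gives the Riemann hypothesis.
For completeness, we recall a standard proof of this half of the criterion.

The substitution $w=1-1/s$ maps $\Re(s)>1/2$ onto the unit disc
and turns $a_n^*$ into $1-w^{-n}$.
In this variable, Lemma \ref{lem_1} says that
\[
\varphi(w):=\frac{1}{(1-w)^2}\,L\left(\frac{1}{1-w}\right)
=\sum_{n=1}^{\infty}\lambda_nw^{n-1}
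\]
near $w=0$.
The function $\varphi$ is meromorphic in the disc.
It has no pole on $[0,1)$, since $\xi$ has no zero on $[1,\infty)$.
By Pringsheim's theorem \cite[Section 7.21]{Ti39},
a power series with nonnegative coefficients and radius of convergence
$r\in(0,\infty)$ has a singularity at $w=r$.
The radius of our series is therefore at least $1$,
and $\varphi$ has no pole in the disc.
Thus $\xi$ has no zero with $\Re(s)>1/2$,
and by the functional equation it has none with $\Re(s)<1/2$.
\hfill$\Box$

\section{Concluding remarks} \label{section_4}

\subsection{On the unconditional properties of $H_n$}

The inequality $|1+L|\geq1$ holds on the critical line without any hypothesis,
and so does \eqref{eq_bound} on that line.
Hence $G_n$ is real-analytic on $\R$ and $G_n(z)\ll_n(1+|z|)^{-1}$ there.
This recovers \cite[Proposition 2.2]{Su23}
and removes a logarithm from the bound in its proof.

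The expansion obtained from the explicit formula in \cite[Proposition 2.1]{Su23} is
\begin{equation} \label{eq_exp}
B_n(s)=\sum_\rho\frac{a_n(\rho)}{s-\rho}.
\end{equation}
We did not need it, but it too follows from Proposition \ref{prop_1}.
Since $\sum_\rho|\rho|^{-2}<\infty$, the series is holomorphic at $s=0$.
Subtracting it from $a_nL$ leaves $\sum_\rho(a_n(s)-a_n(\rho))/(s-\rho)$.
Each term of the latter series, and hence its sum,
lies in the span of $s^{-1},\dots,s^{-n}$.
That sum must then be the principal part of $a_nL$ at $0$, which is $R_n$.

\subsection{On the model space}

Assume the Riemann hypothesis, and write $s=1/2-iz$.
Then $\Theta(z):=(1-L(s))/(1+L(s))$ is an inner function in the upper half-plane.
The model space of \cite{Su23} is
$\mathcal{K}(\Theta)=\mathbb{H}^2\ominus\Theta\mathbb{H}^2$,
where $\mathbb{H}^2$ is the Hardy space of that half-plane.
The fact that $G_n\in\mathcal{K}(\Theta)$ can also be read off from our formulas.
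We have $G_n\in\mathbb{H}^2$ by \eqref{eq_bound}, and for real $z$,
\[
\Theta(z)\overline{G_n(z)}=\frac{B_n^*(s)}{1+L(s)}
=-a_n^*(s)+\frac{a_n^*(s)-R_n^*(s)}{1+L(s)}.
\]
The middle expression is holomorphic at $s=1$.
The last one is holomorphic elsewhere in $D$ and is $O_n(|s|^{-1})$ at infinity.
Hence $\Theta\overline{G_n}\in\mathbb{H}^2$.
A product of two functions in $\mathbb{H}^2$ has integral zero over $\R$,
so $G_n$ is orthogonal to $\Theta\mathbb{H}^2$.

Finally, \eqref{eq_B} and \eqref{eq_exp} exhibit $H_n$ as a normalized Cauchy transform
of $a_n$ with respect to the counting measure of the zeros,
while $\sum_\rho|a_n(\rho)|^2=2\lambda_n$ by \eqref{eq_aa}.
Section \ref{section_3_1} may therefore be viewed as a direct verification of the
isometry of de Branges and Clark for the function $a_n$.
One residue suffices because $a_n$ is a rational function with a single pole.

\end{document}
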